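\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\Bn}{{\bf B_n}}
\newcommand{\Fn}{{\bf F}_{\bf n}^+}
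\newcommand{\De}{{\boldsymbol\Delta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Harnack and Poisson metrics on noncommutative polyballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu introduced a hyperbolic metric $\delta_H$ and a Poisson metric $\delta_\cP$ on the regular polyball $\Bn(\cH)$, ${\bf n}=(n_1,\ldots,n_k)$. He proved that they agree on the ball and on the polydisk, and asked whether they always agree. We show that $\delta_H=\delta_\cP$ if and only if $\dim\cH=1$ or at most one $n_i$ exceeds $1$. The Harnack and Poisson parts of the closed polyball are the same if and only if $\dim\cH<\infty$ or at most one $n_i$ exceeds $1$. When two of the $n_i$ exceed $1$, the largest gap between the metrics on $d\times d$ matrices grows like $\ln d$. We also obtain a formula for $\delta_H$ on every regular polyball, and prove that $\delta_H$ is complete on every Harnack part and induces the norm topology on $\Bn(\cH)$.
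\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Poisson kernels of commuting row isometries
\item[2.] Hyperbolic metric on an arbitrary regular polyball
\item[3.] Upper estimates for the hyperbolic metric
\item[4.] Polyballs on which the two metrics differ
\end{enumerate}
\quad References
}

\section*{Introduction}

The Poincar\'e distance between two points of the unit disc is half the logarithm of the best constant in Harnack's inequality at these points. This description makes sense for operators, and it underlies the work on Harnack parts of contractions by Foia\c s \cite{Fo}, And\^o, Suciu and Timotin \cite{AST}, and Suciu \cite{Su}. Popescu carried the theory over to row contractions \cite{Po-ball} and then to regular polyballs \cite{Po-hyp}. In the disc, it is enough to test Harnack's inequality on the Poisson kernel. Our purpose is to determine the polyballs for which the same is true.

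We begin with the setting. All Hilbert spaces are nonzero and separable. Fix ${\bf n}=(n_1,\ldots,n_k)\in\NN^k$. By a {\it tuple} on $\cH$ we mean $\bX=(X_1,\ldots,X_k)$, where $X_i=(X_{i,1},\ldots,X_{i,n_i})$ is a row of operators in $B(\cH)$ and entries of different rows commute. Put
$$
\Phi_{X_i}(Y):=\sum_{j=1}^{n_i}X_{i,j}YX_{i,j}^*,\qquad
\De_\bX:=(id-\Phi_{X_1})\circ\cdots\circ(id-\Phi_{X_k}).
$$
The {\it regular polyball} $\Bn(\cH)$ consists of the tuples for which every row has norm $\|X_i\|<1$ and $\De_\bX(I)$ is positive and invertible. Its norm closure is denoted by $\Bn(\cH)^-$. For $\bA,\bB\in\Bn(\cH)^-$, the {\it hyperbolic distance} $\delta_H(\bA,\bB)$ is the infimum of $\ln c$ over all $c>1$ such that
$$
c^{-2}F(r\bB)\le F(r\bA)\le c^2F(r\bB),\qquad r\in[0,1),
$$
for every positive free $k$-pluriharmonic function $F$ with operator coefficients. The {\it Poisson distance} $\delta_\cP(\bA,\bB)$ is defined in the same way using one function only, the Poisson kernel $F=\cP(\bR,\cdot)$. Both notions are recalled in Section 1. We allow the value $\infty$, so that $\delta_\cP\le\delta_H$ everywhere. The classes of points at finite distance from each other are the {\it Harnack parts} and the {\it Poisson parts}, respectively.

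Popescu proved that $\delta_H=\delta_\cP$ when $k=1$ \cite{Po-ball} and when $n_1=\cdots=n_k=1$ \cite[Theorem 4.3]{Po-hyp}. In these cases he deduced a formula for $\delta_H$, the equality of its topology with the norm topology on $\Bn(\cH)$, and its completeness on the parts whose rows have joint spectral radius less than $1$. Whether the two metrics agree on every regular polyball is the open problem stated in the introduction of \cite{Po-hyp}. We are not aware of later progress on it. The answer depends on $\dim\cH$ and on the number
$$
\ell:=\#\{i:\ n_i\ge2\}.
$$

Section 1 attaches a Poisson kernel $\cP(\bV,\bX)=C_\bX(\bV)^*C_\bX(\bV)$ to each tuple $\bV$ of row isometries. By Popescu's structure theorem \cite{Po-pluri}, these kernels suffice to test Harnack's inequality.

In Section 2 we use them to show that, on every regular polyball,
$$
\delta_H(\bA,\bB)=\ln\sup_{\bV}\max\left\{\|C_\bA(\bV)C_\bB(\bV)^{-1}\|,\ \|C_\bB(\bV)C_\bA(\bV)^{-1}\|\right\},\qquad \bA,\bB\in\Bn(\cH).
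$$
We also prove that $\delta_H$ induces the norm topology on $\Bn(\cH)$, and that both metrics are complete on all their parts, with no condition on spectral radii.

In Section 3 we prove that $\delta_H=\delta_\cP$ if $\ell\le1$, and that
$$
\sinh\delta_H\le(2d^2)^{\ell-1}\sinh\delta_\cP\qquad\text{if }\ell\ge1\text{ and }\dim\cH=d<\infty.
$$

Section 4 contains the counterexamples and the main result, Theorem \ref{main}. It states that
\begin{align*}
\delta_H=\delta_\cP\quad&\Longleftrightarrow\quad \ell\le1\ \text{ or }\ \dim\cH=1,\\
\text{the Harnack and Poisson parts coincide}\quad&\Longleftrightarrow\quad \ell\le1\ \text{ or }\ \dim\cH<\infty,
\end{align*}
and that, for $\ell\ge2$,
$$
\tfrac14\ln d-\ln4\ \le\ \sup_{\bA,\bB\in\Bn(\CC^d)}\left[\delta_H(\bA,\bB)-\delta_\cP(\bA,\bB)\right]\ \le\ (\ell-1)\ln(2d^2).
$$
This gives the order of growth of the gap. We do not determine the best coefficient of $\ln d$. As a further consequence, the representation of positive free $k$-pluriharmonic functions by completely positive maps, proved for the polydisk in \cite[Theorem 4.2]{Po-hyp}, holds precisely when $\ell\le1$.

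The counterexamples are related to a discovery of Davidson, Power and Yang \cite{DPY}: row contractive representations of rank $2$ graph algebras need not be contractive. We need an unbounded form of this phenomenon, and we need it to occur for the particular functions $C_\bA C_\bB^{-1}$, although the points $\bA,\bB$ themselves always satisfy the von Neumann inequality of the polyball.

\section{Poisson kernels of commuting row isometries}

In this section we fix notation and express both metrics through Poisson kernels.

Let $\FF_{n_i}^+$ be the free semigroup with generators $g^i_1,\ldots,g^i_{n_i}$ and identity $\emptyset$, and let $\Fn:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$. For $\alpha=(\alpha_1,\ldots,\alpha_k)\in\Fn$, we write $\bX_\alpha:=X_{1,\alpha_1}\cdots X_{k,\alpha_k}$, where $X_{i,\alpha_i}$ is the product of entries of $X_i$ spelled by $\alpha_i$. A tilde denotes reversal of words. Let $\Omega$ be the set of pairs $(\alpha,\beta)\in\Fn\times\Fn$ such that, for each $i$, at least one of $\alpha_i,\beta_i$ is empty. The tensor product of the $k$ full Fock spaces is $\cF:=\ell^2(\Fn)$, with basis $\{e_\alpha\}$. The creation operators
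$$
\bS_{i,j}e_\alpha:=e_{g^i_j\alpha},\qquad \bR_{i,j}e_\alpha:=e_{\alpha g^i_j}
$$
form unitarily equivalent tuples $\bS$ and $\bR$. The operator $\De_\bS(I)$ is the projection onto $\CC e_\emptyset$.

A {\it free $k$-pluriharmonic function} with coefficients in $B(\cE)$ is a series
$$
F(\bX)=\sum_{(\alpha,\beta)\in\Omega}A_{\alpha,\beta}\otimes\bX_\alpha\bX_\beta^*,\qquad A_{\alpha,\beta}\in B(\cE),
$$
with terms grouped according to $(|\beta_i|-|\alpha_i|)_i\in\ZZ^k$, which converges in norm on $\Bn(\cH)$ for every $\cH$. It is {\it positive} if all its values, on all Hilbert spaces, are positive operators.

A tuple $\bX$ belongs to $\Bn(\cH)^-$ if and only if
\begin{equation}\label{closed}
\Big(\prod_{i\in J}(id-\Phi_{X_i})\Big)(I)\ge0\qquad\text{for all }J\subset\{1,\ldots,k\}.
\end{equation}
Indeed, since $id-r^2\Phi=(1-r^2)\,id+r^2(id-\Phi)$, condition \eqref{closed} gives $\De_{r\bX}(I)\ge(1-r^2)^kI$. Hence $r\bX\in\Bn(\cH)$ for $r\in[0,1)$. Conversely, for $\bX\in\Bn(\cH)$ we obtain \eqref{closed} by applying the positive maps $\sum_{m\ge0}\Phi_{X_i}^m$, $i\notin J$, to $\De_\bX(I)$, and \eqref{closed} is a closed condition. The same argument shows that a nilpotent tuple with $\De_\bX(I)\ge0$ lies in $\Bn(\cH)^-$. We call a point of $\Bn(\cH)^-$ {\it admissible} if it is nilpotent or lies in $\Bn(\cH)$.

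We shall use Popescu's Berezin transform \cite{Po-poisson}, \cite{Po-Berezin}: for every $\bX\in\Bn(\cH)^-$ there is a unital completely positive map
\begin{equation}\label{berezin}
C^*(\bS)\to B(\cH),\qquad \bS_\alpha\bS_\beta^*\mapsto\bX_\alpha\bX_\beta^*\quad(\alpha,\beta\in\Fn).
\end{equation}

Let $\fV$ be the class of all tuples $\bV$, on arbitrary spaces $\cK$, whose rows are row isometries: $V_{i,j}^*V_{i,l}=\delta_{jl}I$. Thus $\bR\in\fV$. We do not require the entries of one row to commute with the adjoints of the entries of another. For $\bV\in\fV$ and a tuple $\bX$, set
$$
\Lambda_i=\Lambda_i(\bV,\bX):=\sum_{j=1}^{n_i}V_{i,j}\otimes X_{i,j}^*.
$$
These operators commute, and
\begin{equation}\label{Lambda}
\Lambda_i^*(I\otimes Y)\Lambda_i=I\otimes\Phi_{X_i}(Y),\qquad Y\in B(\cH).
\end{equation}
In particular $\|\Lambda_i\|=\|X_i\|$. If $\bX$ is admissible, the powers of $\Lambda_i$ decay geometrically, and we may define
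\begin{align*}
C_\bX(\bV)&:=(I\otimes\De_\bX(I)^{1/2})\prod_{i=1}^k(I-\Lambda_i)^{-1}
=\sum_{\alpha\in\Fn}\bV_{\tilde\alpha}\otimes\De_\bX(I)^{1/2}\bX_\alpha^*,\\
\cP(\bV,\bX)&:=\sum_{m\in\ZZ^k}\prod_{i=1}^k(\Lambda_i^*)^{m_i^-}\prod_{i=1}^k\Lambda_i^{m_i^+}
=\sum_{(\alpha,\beta)\in\Omega}\bV_{\tilde\alpha}^*\bV_{\tilde\beta}\otimes\bX_\alpha\bX_\beta^*,
\end{align*}
where $m_i^\pm:=\max\{\pm m_i,0\}$. The Poisson kernel of \cite{Po-hyp} is $\cP(\bR,\bX)$. The following factorization appears in \cite{Po-pluri} for $\bV=\bR$.

\begin{lemma}\label{factor}
If $\bV\in\fV$ and $\bX$ is admissible, then $\cP(\bV,\bX)=C_\bX(\bV)^*C_\bX(\bV)$.
\end{lemma}

\begin{proof}
The maps $a_i(T):=\Lambda_i^*T$ and $b_i(T):=T\Lambda_i$ commute with one another and have spectral radius less than $1$. By \eqref{Lambda},
$$
C_\bX(\bV)^*C_\bX(\bV)=\Big(\prod_{i=1}^k(1-a_i)^{-1}(1-b_i)^{-1}(1-a_ib_i)\Big)(I).
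$$
The $i$th factor equals $\sum_{m\in\ZZ}a_i^{m^-}b_i^{m^+}$, which gives the result.
\end{proof}

The next proposition is a form of the structure theorem in \cite[Section 3]{Po-pluri}. We give its short proof.

\begin{proposition}\label{structure}
A free $k$-pluriharmonic function $F$ with coefficients in $B(\cE)$ is positive if and only if
$$
F(\bX)=(W^*\otimes I)\cP(\bV,\bX)(W\otimes I)
$$
for some $\bV\in\fV$, acting on a space $\cK$, and some bounded operator $W:\cE\to\cK$.
\end{proposition}

\begin{proof}
Such functions are positive by Lemma \ref{factor}. Conversely, let $F$ be positive, and put
$$
K(p,q):=\sum_{(\alpha,\beta)\in\Omega}\langle\bS_\alpha\bS_\beta^*e_q,e_p\rangle A_{\alpha,\beta},\qquad p,q\in\Fn.
$$
At most one term of the sum is nonzero, and $K(\alpha,\beta)=A_{\alpha,\beta}$ on $\Omega$. Since $K(p,q)$ is the limit as $r\to1$ of the $(p,q)$ entry of $F(r\bS)\ge0$, the kernel $K$ is positive semidefinite. Write $K(p,q)=W_p^*W_q$, where the ranges of the operators $W_q:\cE\to\cK$ span $\cK$.

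For $(\alpha,\beta)\in\Omega$ we have $\bR_{i,j}^*\bS_\alpha\bS_\beta^*\bR_{i,l}=\delta_{jl}\bS_\alpha\bS_\beta^*$. Hence $K(pg^i_j,qg^i_l)=\delta_{jl}K(p,q)$, and the formula $V_{i,j}W_q:=W_{qg^i_j}$ defines a tuple $\bV\in\fV$. With $W:=W_\emptyset$ we have $W_q=\bV_{\tilde q}W$, so $A_{\alpha,\beta}=W^*\bV_{\tilde\alpha}^*\bV_{\tilde\beta}W$.
\end{proof}

\begin{corollary}\label{test}
Let $\bA,\bB\in\Bn(\cH)^-$ and $c\ge1$. Then $\delta_H(\bA,\bB)\le\ln c$ if and only if
\begin{equation}\label{ineq}
c^{-2}\cP(\bV,r\bB)\le\cP(\bV,r\bA)\le c^2\cP(\bV,r\bB)
\end{equation}
for all $\bV\in\fV$ and $r\in[0,1)$, while $\delta_\cP(\bA,\bB)\le\ln c$ if and only if this holds for $\bV=\bR$ and all $r\in[0,1)$. If $\bA$ and $\bB$ are admissible, both conditions can be tested at the single value $r=1$ instead.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{structure} and the definitions. For admissible points we may let $r\to1$ in \eqref{ineq}. For the converse, put $\zeta\bV:=(\zeta_1V_1,\ldots,\zeta_kV_k)\in\fV$ for $\zeta\in\TT^k$. Then $\cP(\bV,r\bX)$ is the average of $\cP(\zeta\bV,\bX)$ against the Poisson measure of the point $(r,\ldots,r)$, and $\zeta\bR$ is unitarily equivalent to $\bR$.
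\end{proof}

Directly from the definitions, each $\delta\in\{\delta_H,\delta_\cP\}$ satisfies
\begin{equation}\label{radial}
\delta(r\bA,r\bB)\nearrow\delta(\bA,\bB)\ \text{ as }r\nearrow1,\qquad
\delta\Big(\bigoplus_m\bA^{(m)},\bigoplus_m\bB^{(m)}\Big)=\sup_m\delta(\bA^{(m)},\bB^{(m)}).
\end{equation}
In particular, adding a zero direct summand to both points does not change their distance.

\section{Hyperbolic metric on an arbitrary regular polyball}

In this section we establish the basic properties of $\delta_H$ without comparing it with $\delta_\cP$.

For an invertible operator $T$, put $\rho(T):=\ln\max\{\|T\|,\|T^{-1}\|\}$. The polar decomposition gives the first of the following identities, and the second is a special case:
\begin{equation}\label{sinh}
2\sinh\rho(T)=\|T-(T^{-1})^*\|,\qquad
2\sinh\rho\begin{pmatrix}I&0\\Z&I\end{pmatrix}=\|Z\|.
\end{equation}

\begin{lemma}\label{quotient}
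Let $\bA,\bB$ be admissible. Suppose that, for each $\bV\in\fV$, the operators $C_\bA(\bV)$ and $C_\bB(\bV)$ have the same closed range, and that $C_\bA(\bV)=D(\bV)C_\bB(\bV)$ for an invertible operator $D(\bV)$ on this range. Then
$$
\delta_H(\bA,\bB)=\sup_{\bV\in\fV}\rho(D(\bV)),\qquad\delta_\cP(\bA,\bB)=\rho(D(\bR)).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{factor}, inequality \eqref{ineq} at $r=1$ says that $c^{-2}I\le D(\bV)^*D(\bV)\le c^2I$. Apply Corollary \ref{test}.
\end{proof}

\begin{theorem}\label{general}
The following statements hold for every ${\bf n}\in\NN^k$ and every $\cH$.
\begin{enumerate}
\item[(i)] If $\bA,\bB\in\Bn(\cH)$, then $\delta_H(\bA,\bB)=\sup_{\bV\in\fV}\rho\left(C_\bA(\bV)C_\bB(\bV)^{-1}\right)$.
\item[(ii)] The metric $\delta_H$ is complete on every Harnack part of $\Bn(\cH)^-$, and $\delta_\cP$ is complete on every Poisson part.
\item[(iii)] On $\Bn(\cH)$, the topology of $\delta_H$ is the operator norm topology.
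\item[(iv)] If ${\bf z},{\bf w}\in\Bn(\CC)$, then
$$
\delta_H({\bf z},{\bf w})=\delta_\cP({\bf z},{\bf w})=\frac12\sum_{i=1}^k\ln\frac{1+\|\psi_{z_i}(w_i)\|}{1-\|\psi_{z_i}(w_i)\|},
$$
where $\psi_{z_i}$ is the M\"obius involution of the unit ball of $\CC^{n_i}$ exchanging $z_i$ and $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\bX\in\Bn(\cH)$ the operator $C_\bX(\bV)$ is invertible, so (i) follows from Lemma \ref{quotient}.

For (ii) we adapt Thompson's argument for the part metric of a cone \cite{Th}. The compression of $\cP(\bR,r\bX)$ to $\operatorname{span}\{e_\emptyset,e_{g^i_1},\ldots,e_{g^i_{n_i}}\}\otimes\cH$ is $\left(\begin{smallmatrix}I&rX_i\\rX_i^*&I\end{smallmatrix}\right)$, which has norm at most $2$. If \eqref{ineq} holds for $\bV=\bR$, the difference of the compressions for $\bA$ and $\bB$ therefore has norm at most $2(c^2-1)$. Thus
\begin{equation}\label{norm}
\|A_i-B_i\|\le2\left(e^{2\delta_\cP(\bA,\bB)}-1\right)\le2\left(e^{2\delta_H(\bA,\bB)}-1\right).
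\end{equation}
Let $\delta\in\{\delta_H,\delta_\cP\}$ and let $\{\bA^{(m)}\}$ be a $\delta$-Cauchy sequence in one part. By \eqref{norm}, it converges in norm to some $\bA\in\Bn(\cH)^-$. Suppose that $\delta(\bA^{(m)},\bA^{(p)})\le\epsilon$ for $m,p\ge m_0$. For fixed $\bV$ and $r<1$, the map $\bX\mapsto\cP(\bV,r\bX)$ is norm continuous on $\Bn(\cH)^-$. Letting $p\to\infty$ in the inequalities \eqref{ineq}, we get $\delta(\bA^{(m)},\bA)\le\epsilon$ for $m\ge m_0$. Hence $\bA$ lies in the same part and is the $\delta$-limit of the sequence.

By \eqref{norm}, convergence for $\delta_H$ implies norm convergence. Conversely, let $\bA\to\bB$ in norm within $\Bn(\cH)$. We have
$$
\|\Lambda_i(\bV,\bA)-\Lambda_i(\bV,\bB)\|=\|A_i-B_i\|,\qquad\|\Lambda_i(\bV,\bB)\|=\|B_i\|<1,
$$
and $\De_\bA(I)^{\pm1/2}\to\De_\bB(I)^{\pm1/2}$. So $C_\bA(\bV)C_\bB(\bV)^{-1}\to I$ uniformly in $\bV$, and (i) gives $\delta_H(\bA,\bB)\to0$. This proves (iii).

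For scalar points, $D(\bV):=C_{\bf z}(\bV)C_{\bf w}(\bV)^{-1}$ is a product $\prod_iD_i(V_i)$ of power series in the separate rows. By \eqref{berezin} with $k=1$,
$$
\|D(\bV)\|\le\prod_i\|D_i(\bR_i)\|=\|D(\bR)\|,
$$
where the equality holds because the rows of $\bR$ act on different tensor factors. The same applies to $D^{-1}$, so $\delta_H=\delta_\cP$ on $\Bn(\CC)$. Since $\delta_H$ is invariant under the free holomorphic automorphisms of $\Bn$ \cite[Theorem 2.6]{Po-hyp}, it remains to compute $\delta_\cP({\bf z},0)$. Now $C_{\bf z}(\bR)$ is a tensor product of operators $(1-t_i^2)^{1/2}(I-t_iU_i)^{-1}$, where $t_i=\|z_i\|$ and $U_i$ is a nonunitary isometry. This operator and its inverse both have norm $\big((1+t_i)/(1-t_i)\big)^{1/2}$, and (iv) follows.
\end{proof}

\section{Upper estimates for the hyperbolic metric}

In this section we show that the metrics agree when $\ell\le1$, and that they are equivalent on matrices of any fixed size. The first proof uses It\^o's unitary extension of commuting isometries (see \cite{SzF}), as does the treatment of the polydisk in \cite{Po-hyp}.

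\begin{proposition}\label{one}
Suppose that $\ell\le1$. For every $\bV\in\fV$ acting on $\cK$, there is a unital completely positive map $\mu_\bV:C^*(\bR)\to B(\cK)$ with
$$
\mu_\bV(\bR_\alpha^*\bR_\beta)=\bV_\alpha^*\bV_\beta,\qquad(\alpha,\beta)\in\Omega.
$$
Consequently, $\delta_H=\delta_\cP$ on $\Bn(\cH)^-$.
\end{proposition}

\begin{proof}
We may assume that $n_2=\cdots=n_k=1$. Let $\hat U$ be the minimal unitary extension of the isometry $U:=V_2\cdots V_k$, with $U:=I$ if $k=1$. It acts on the closure $\hat\cK$ of $\bigcup_m\hat U^{-m}\cK$. Since each $V_{i,j}$ commutes with $U$, the formula
$$
\hat V_{i,j}\hat U^{-m}\xi:=\hat U^{-m}V_{i,j}\xi,\qquad\xi\in\cK,\ m\ge0,
$$
defines a tuple $\hat\bV\in\fV$ extending $\bV$. The commuting isometries $\hat V_2,\ldots,\hat V_k$ have product $\hat U$, so they are unitary. It follows that $\hat\bV$ satisfies \eqref{closed}, and that $\hat\bV_\alpha^*\hat\bV_\beta=\hat\bV_\beta\hat\bV_\alpha^*$ for $(\alpha,\beta)\in\Omega$. The last identity also holds for $\bR$. We obtain $\mu_\bV$ by taking the map \eqref{berezin} at $\hat\bV$, identifying $\bS$ with $\bR$, and compressing to the invariant subspace $\cK$.

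Since $\cP(\bV,r\bX)=(\mu_\bV\otimes id)[\cP(\bR,r\bX)]$, inequality \eqref{ineq} for $\bR$ implies \eqref{ineq} for $\bV$. Corollary \ref{test} gives $\delta_H\le\delta_\cP$.
\end{proof}

Let $\cT_i$ be the vector space whose basis consists of the symbols $1$, $Z_{i,\gamma}$ and $Z_{i,\gamma}^*$, for $\emptyset\ne\gamma\in\FF_{n_i}^+$. An element of the algebraic tensor product $\cT_1\otimes\cdots\otimes\cT_k\otimes B(\cH)$ is a finite sum $g=\sum_\Omega{\bf Z}_\alpha^*{\bf Z}_\beta\otimes g_{\alpha,\beta}$. We evaluate it with the adjoints on the left:
$$
g(\bV):=\sum_{(\alpha,\beta)\in\Omega}\bV_\alpha^*\bV_\beta\otimes g_{\alpha,\beta}.
$$

\begin{lemma}\label{product}
Let $U=(U_1,\ldots,U_{n_1})$ be a row isometry on $\cK$, and let $T\in B(\cK)$ satisfy $U_j^*TU_l=\delta_{jl}T$. If $\varphi=\sum c_{\sigma,\tau}Z_{1,\sigma}^*Z_{1,\tau}\in\cT_1$, then
$$
\Big\|\sum c_{\sigma,\tau}U_\sigma^*TU_\tau\Big\|\le\|\varphi(\bR_1)\|\,\|T\|.
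$$
\end{lemma}

\begin{proof}
Assume that $\|T\|\le1$. The operator $G:=\left(\begin{smallmatrix}I&T\\T^*&I\end{smallmatrix}\right)$ is positive and satisfies $(U_j\oplus U_j)^*G(U_l\oplus U_l)=\delta_{jl}G$. Hence $U_j'G^{1/2}:=G^{1/2}(U_j\oplus U_j)$ defines a row isometry $U'$ on the closure of the range of $G^{1/2}$. The restrictions $J_1,J_2$ of $G^{1/2}$ to the two copies of $\cK$ are isometries. They intertwine $U$ with $U'$, and $J_1^*J_2=T$. The sum to be estimated is therefore $J_1^*\varphi(U')J_2$. Finally, $\|\varphi(U')\|\le\|\varphi(\bR_1)\|$ by Proposition \ref{one} with $k=1$.
\end{proof}

\begin{lemma}\label{rank}
Suppose that $\ell\ge1$ and $g\in\cE_1\otimes\cdots\otimes\cE_k\otimes B(\cH)$, where each $\cE_i\subset\cT_i$ is a subspace of dimension at most $M$. Then $\|g(\bV)\|\le M^{\ell-1}\|g(\bR)\|$ for every $\bV\in\fV$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The case $\ell=1$ follows from Proposition \ref{one}. Let $\ell\ge2$ and assume that $n_1\ge2$. A prime will indicate that the first row has been removed.

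Give $\cE_1$ the norm $\|\varphi(\bR_1)\|$. By Auerbach's lemma, it has a basis $\{\varphi_s\}$ of unit vectors whose coordinate functionals have norm one. Write $g=\sum_s\varphi_s\otimes g_s$ with $g_s\in\cE_2\otimes\cdots\otimes\cE_k\otimes B(\cH)$. Then $g(\bR)=\sum_s\varphi_s(\bR_1)\otimes g_s(\bR')$ is a spatial tensor product. For unit vectors $x,y$ it follows that
$$
\Big\|\sum_s\langle g_s(\bR')x,y\rangle\,\varphi_s(\bR_1)\Big\|\le\|g(\bR)\|,
$$
and hence $\|g_s(\bR')\|\le\|g(\bR)\|$. By induction, $\|g_s(\bV')\|\le M^{\ell-2}\|g(\bR)\|$.

The operator $T:=g_s(\bV')$ and the row $U_j:=V_{1,j}\otimes I$ satisfy the hypothesis of Lemma \ref{product}, because $V_1$ commutes with the other rows. That lemma gives $\|(\varphi_s\otimes g_s)(\bV)\|\le M^{\ell-2}\|g(\bR)\|$. Summing over the at most $M$ values of $s$ finishes the proof.
\end{proof}

\begin{theorem}\label{upper}
Let $\ell\ge1$, $\dim\cH=d<\infty$, and $K:=(2d^2)^{\ell-1}$. On $\Bn(\cH)^-$ we have $\sinh\delta_H\le K\sinh\delta_\cP$. In particular,
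$$
\delta_\cP\le\delta_H\le\min\{K\delta_\cP,\ \delta_\cP+\ln K\}.
$$
\end{theorem}

\begin{proof}
By \eqref{radial}, we may assume that $\bA,\bB\in\Bn(\cH)$. Consider
$$
D:=C_\bA({\bf Z})C_\bB({\bf Z})^{-1}=\De_\bA(I)^{1/2}\prod_i(1-\Lambda_i({\bf Z},\bA))^{-1}\prod_i(1-\Lambda_i({\bf Z},\bB))\,\De_\bB(I)^{-1/2}
$$
as a formal power series with $d\times d$ matrix coefficients. The factors within each product commute. So, for each $i$, we can write $D=D'E_iD''$, where
$$
E_i:=(1-\Lambda_i({\bf Z},\bA))^{-1}(1-\Lambda_i({\bf Z},\bB))
$$
and $D',D''$ do not involve the row $Z_i$. Thus $D$ is a sum of $d^2$ terms, each an entry of $E_i$ multiplied by a series in the other rows.

Let $D_m$ be obtained from $D$ by discarding the monomials of degree greater than $m$ in some row. Let $\cE_i\subset\cT_i$ be spanned by the truncations at degree $m$ of the entries of $E_i$. Then $\dim\cE_i\le d^2$ and $D_m\in\cE_1\otimes\cdots\otimes\cE_k\otimes B(\cH)$. Exchanging $\bA$ and $\bB$ gives the same description of the truncation $(D^{-1})_m$. Therefore Lemma \ref{rank} applies to $g_m:=D_m-((D^{-1})_m)^*$ with $M=2d^2$. Letting $m\to\infty$, we obtain
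$$
\|D(\bV)-(D(\bV)^{-1})^*\|\le K\,\|D(\bR)-(D(\bR)^{-1})^*\|,\qquad\bV\in\fV.
$$
The first assertion now follows from \eqref{sinh} and Lemma \ref{quotient}. For the second, note that $K\sinh x$ is at most $\sinh(Kx)$ and at most $\sinh(x+\ln K)$ when $x\ge0$ and $K\ge1$.
\end{proof}

\section{Polyballs on which the two metrics differ}

In this section we construct two examples and then prove the main theorem. Until Theorem \ref{main} we assume that $\ell\ge2$, with the rows numbered so that $n_1,n_2\ge2$. For $\bV\in\fV$ we abbreviate $v_j:=V_{1,j}$ and $w_j:=V_{2,j}$, and we write $v_\sigma,w_\sigma$ for the products spelled by a word $\sigma$ in the letters $1,2$.

Two tuples will be compared. The first, $\bV^\circ\in\fV$, has as its first row left creation operators, and as its second row right creation operators, on {\it the same} Fock space $\ell^2(\FF^+_n)$, where $n=\max\{n_1,n_2\}$. Each remaining row consists of creation operators on an additional tensor factor. If $\xi_0$ is the vacuum vector, then
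\begin{equation}\label{glue}
v_\sigma w_{\tilde\tau}\,\xi_0=v_{\sigma\tau}\,\xi_0\qquad\text{when }\bV=\bV^\circ.
\end{equation}
The second tuple is $\bR$, whose rows generate commuting $C^*$-algebras. So if $a_s\in C^*(\bR_1)$ and $b_s\in C^*(\bR_2)$, then
\begin{equation}\label{swap}
\Big\|\sum_sa_s^*b_s\Big\|=\Big\|\sum_sb_sa_s^*\Big\|\le\Big\|\sum_sa_sa_s^*\Big\|^{1/2}\Big\|\sum_sb_sb_s^*\Big\|^{1/2}.
\end{equation}

The metrics already differ on $2\times2$ matrices.

\begin{theorem}\label{two}
For small $t>0$ there are points $\bA_t,\bB_t\in\Bn(\CC^2)$ such that
$$
\lim_{t\to0}8\sinh^2\delta_\cP(\bA_t,\bB_t)\le9+2\sqrt2<13=\lim_{t\to0}8\sinh^2\delta_H(\bA_t,\bB_t).
$$
\end{theorem}

\begin{proof}
Define positive numbers $x,y$ and matrices $M,E$ by
$$
x^2=\frac{1-t^2}{2-t^2}-t^2,\qquad y^2=\frac12-t^2,\qquad
M=\begin{pmatrix}t&0\\x&0\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
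$$
Both $x$ and $y$ equal $1/\sqrt2+O(t^2)$. Let $\bA=\bA_t$ and $\bB=\bB_t$ be given by
$$
A_{i,1}^*=M,\qquad B_{i,1}^*=yE,\qquad B_{i,2}^*=-\frac t{\sqrt2}E\qquad(i=1,2),
$$
with all other entries zero. Different rows commute, and all rows have norm less than $1$. Since $M^2=tM$ and $E^2=0$,
$$
\De_\bA(I)=I-(2-t^2)M^*M=\begin{pmatrix}t^2&0\\0&1\end{pmatrix}=I-(2y^2+t^2)E^*E=\De_\bB(I).
$$
Hence $\bA,\bB\in\Bn(\CC^2)$. For $\bV\in\fV$, put
$$
h:=\sum_{m\ge1}t^{m-1}\sum_{p=0}^mv_1^pw_1^{m-p},\qquad b:=y(v_1+w_1)-\frac t{\sqrt2}(v_2+w_2).
$$
Then
$$
C_\bA(\bV)=\begin{pmatrix}t(I+th)&0\\xh&I\end{pmatrix},\qquad
C_\bB(\bV)=\begin{pmatrix}tI&0\\b&I\end{pmatrix}.
$$
Consequently, uniformly in $\bV$,
$$
C_\bA(\bV)C_\bB(\bV)^{-1}=\begin{pmatrix}I+th&0\\(xh-b)/t&I\end{pmatrix}
=\begin{pmatrix}I&0\\q(\bV)/\sqrt2&I\end{pmatrix}+O(t),
$$
where
$$
q(\bV):=v_1^2+v_1w_1+w_1^2+v_2+w_2.
$$
By Lemma \ref{quotient} and \eqref{sinh}, the limits in the theorem are $\|q(\bR)\|^2$ for $\delta_\cP$ and $\sup_\bV\|q(\bV)\|^2$ for $\delta_H$.

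Consider the isometries
$$
a_1:=v_1,\qquad a_2:=(v_1^2+v_2)/\sqrt2,\qquad b_1:=w_1,\qquad b_2:=(w_1^2+w_2)/\sqrt2.
$$
Using $v_jw_l=w_lv_j$ and $v_j^*v_l=w_j^*w_l=\delta_{jl}I$, we find that
$$
q(\bV)^*q(\bV)=5I+4\re(a_1^*b_1+a_2^*b_2).
$$
Thus $\|q(\bV)\|^2\le13$. Equality holds at $\bV^\circ$, since \eqref{glue} gives $q(\bV^\circ)\xi_0=3v_1^2\xi_0+2v_2\xi_0$. On the other hand,
$$
\|a_1a_1^*+a_2a_2^*\|=\big\|[a_r^*a_s]_{r,s=1}^2\big\|=1+\|a_1^*a_2\|=1+1/\sqrt2,
$$
and the same is true of $b_1,b_2$. By \eqref{swap}, $\|q(\bR)\|^2\le5+4(1+1/\sqrt2)=9+2\sqrt2$.
\end{proof}

To make the gap large, we show that the norm of any homogeneous polynomial can be read off from a distance. For a finitely supported $g\in\cF$, write
$$
g(\bV):=\sum_{\alpha\in\Fn}\langle g,e_\alpha\rangle\bV_{\tilde\alpha},\qquad
\cM_g:=\operatorname{span}\{\bS_\alpha^*g:\ \alpha\in\Fn\}.
$$

\begin{proposition}\label{realize}
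Let $f\in\cF$ be a unit vector supported on words of total length $N\ge1$. There is a line segment $\{\bX(s):-1<s<1\}$ of nilpotent points of $\Bn(\cM_f)^-$ such that
$$
\delta_H(\bX(s),\bX(t))=\sup_{\bV\in\fV}\rho(D_{s,t}(\bV)),\qquad\delta_\cP(\bX(s),\bX(t))=\rho(D_{s,t}(\bR)),
$$
where
$$
D_{s,t}(\bV):=\begin{pmatrix}\frac{\sqrt{1-s^2}}{\sqrt{1-t^2}}\,I&0\\[4pt]\frac{s-t}{\sqrt{1-t^2}}\,f(\bV)&I\end{pmatrix}.
$$
In particular, for $0<s<1$,
\begin{equation}\label{exact}
\begin{split}
\sinh\delta_H(\bX(s),\bX(-s))&=\frac s{\sqrt{1-s^2}}\sup_{\bV\in\fV}\|f(\bV)\|,\\
\sinh\delta_\cP(\bX(s),\bX(-s))&=\frac s{\sqrt{1-s^2}}\|f(\bR)\|.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\cM':=\operatorname{span}\{\bS_\alpha^*f:\alpha\ne\emptyset\}$. By homogeneity, $\cM_f=\CC f\oplus\cM'$ and $e_\emptyset\in\cM'$. Let $Q_s$ be the operator on $\cM_f$ which multiplies $f$ by $s$ and fixes $\cM'$ pointwise, and define $\bX=\bX(s)$ on $\cM_f$ by
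$$
X_{i,j}^*:=\bS_{i,j}^*Q_s.
$$
These operators have range in $\cM'$, so $\bX_\alpha^*=\bS_\alpha^*Q_s$ for every $\alpha\ne\emptyset$. Thus different rows commute and $\bX$ is nilpotent. For $g\in\cM_f$,
\begin{align*}
\langle\De_\bX(I)g,g\rangle&=\|g\|^2-\|Q_sg\|^2+\langle\De_\bS(I)Q_sg,Q_sg\rangle\\
&=(1-s^2)|\langle g,f\rangle|^2+|\langle g,e_\emptyset\rangle|^2.
\end{align*}
It follows that $\bX\in\Bn(\cM_f)^-$, and that $C_\bX(\bV)$ has range $(\cK\otimes f)\oplus(\cK\otimes e_\emptyset)$ when $\bV$ acts on $\cK$. The series for $C_\bX(\bV)$ gives
$$
C_{\bX(s)}(\bV)(\xi\otimes g)=\sqrt{1-s^2}\,\langle g,f\rangle\,\xi\otimes f+(Q_sg)(\bV)\xi\otimes e_\emptyset.
$$
Since $Q_sg-Q_tg=(s-t)\langle g,f\rangle f$, we obtain $C_{\bX(s)}(\bV)=D_{s,t}(\bV)C_{\bX(t)}(\bV)$. Now apply Lemma \ref{quotient}, and use \eqref{sinh} when $t=-s$.
\end{proof}

\begin{lemma}\label{words}
For each $N=2^\nu$, $\nu\ge1$, there is a unit vector $f_N\in\cF$, supported on words of total length $N$, such that
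$$
\sup_{\bV\in\fV}\|f_N(\bV)\|=\|f_N(\bV^\circ)\xi_0\|=\sqrt{N+1},\qquad1\le\|f_N(\bR)\|\le\sqrt5,\qquad\dim\cM_{f_N}\le N^2.
$$
\end{lemma}

\begin{proof}
By de Bruijn's theorem \cite{dB}, there is a word $\omega$ of length $N$ in the letters $1,2$ which, read cyclically, contains every word of length $\nu$ exactly once. Summing over the $N+1$ ways of cutting $\omega$ in two, set
$$
f_N:=\frac1{\sqrt{N+1}}\sum_{\omega=\sigma\tau}e_{(\tilde\sigma,\tau,\emptyset,\ldots,\emptyset)},\qquad\text{so that}\qquad
f_N(\bV)=\frac1{\sqrt{N+1}}\sum_{\omega=\sigma\tau}v_\sigma w_{\tilde\tau}.
$$
The last sum consists of $N+1$ isometries. When $\bV=\bV^\circ$, they all send $\xi_0$ to the same vector, by \eqref{glue}. This proves the first assertion.

A pair of distinct cuts is the same as a factorization $\omega=\sigma\gamma\tau$ with $\gamma\ne\emptyset$. For such a pair,
$$
(v_{\sigma\gamma}w_{\tilde\tau})^*\,v_\sigma w_{\tilde\tau\tilde\gamma}=v_\gamma^*w_{\tilde\gamma},
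$$
because the isometry $v_\sigma w_{\tilde\tau}$ is a left factor of both terms. Hence, if $o(\gamma)$ is the number of occurrences of $\gamma$ in $\omega$,
\begin{equation}\label{square}
f_N(\bV)^*f_N(\bV)=I+\frac2{N+1}\re\sum_{m=1}^N\sum_{|\gamma|=m}o(\gamma)\,v_\gamma^*w_{\tilde\gamma}.
\end{equation}
When $\bV=\bR$, inequality \eqref{swap} bounds the norm of the inner sum by $\max_{|\gamma|=m}o(\gamma)$. By the choice of $\omega$, this maximum is at most $2^{\nu-m}$ for $m\le\nu$ and at most $1$ for $m>\nu$. These bounds add up to at most $2N$, so $\|f_N(\bR)\|^2\le5$. The lower bound follows from $f_N(\bR)e_\emptyset=f_N$.

Finally, $\bS_\alpha^*f_N$ vanishes unless $\alpha=(\tilde\gamma_1,\gamma_2,\emptyset,\ldots,\emptyset)$ and $\gamma:=\gamma_1\gamma_2$ occurs in $\omega$. In that case
$$
\bS_\alpha^*f_N=\frac1{\sqrt{N+1}}\sum_{\omega=\sigma\gamma\tau}e_{(\tilde\sigma,\tau,\emptyset,\ldots,\emptyset)},
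$$
which depends only on $\gamma$. At most $1+N(N+1)/2\le N^2$ words, including the empty one, occur in $\omega$.
\end{proof}

We can now compare the two metrics on every regular polyball.

\begin{theorem}\label{main}
Let ${\bf n}\in\NN^k$, and let $\ell$ be the number of indices $i$ with $n_i\ge2$.
\begin{enumerate}
\item[(i)] The metrics $\delta_H$ and $\delta_\cP$ coincide on $\Bn(\cH)$ if and only if $\ell\le1$ or $\dim\cH=1$. In that case they coincide on $\Bn(\cH)^-$.
\item[(ii)] The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the Harnack parts of $\Bn(\cH)^-$ are its Poisson parts;
\item[(b)] $\delta_H\le K\delta_\cP$ on $\Bn(\cH)$ for some constant $K$;
\item[(c)] $\ell\le1$ or $\dim\cH<\infty$.
\end{enumerate}
\item[(iii)] If $\ell\ge2$ and $\dim\cH=\infty$, some Poisson part contains a line segment no two points of which lie in the same Harnack part. Moreover, there are $\bA^{(m)},\bB^{(m)}\in\Bn(\cH)$ with
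$$
\delta_\cP(\bA^{(m)},\bB^{(m)})\to0\quad\text{and}\quad\delta_H(\bA^{(m)},\bB^{(m)})\to\infty.
$$
\item[(iv)] If $\ell\ge2$ and $\dim\cH=d<\infty$, then both
$$
\sup\frac{\delta_H}{\delta_\cP}\qquad\text{and}\qquad\sup e^{\delta_H-\delta_\cP},
$$
taken over pairs of distinct points of $\Bn(\cH)$, lie between $\frac14d^{1/4}$ and $(2d^2)^{\ell-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ell\le1$ or $\dim\cH=1$, the metrics coincide on $\Bn(\cH)^-$ by Proposition \ref{one}, Theorem \ref{general}(iv), and \eqref{radial}. In all other cases we add a zero summand to the points of Theorem \ref{two}. This proves (i).

For the rest of the proof, when $\ell\ge2$, let $\bX_N(s)$ be the segment that Proposition \ref{realize} associates with the vector $f_N$ of Lemma \ref{words}.

We prove (iii) next. Identify $\cH$ with $\bigoplus_N\cM_{f_N}$, where $N=2,4,8,\ldots$, and put $\bY(s):=\bigoplus_N\bX_N(s)$. By \eqref{closed}, this is a segment in $\Bn(\cH)^-$. Fix $s\ne t$. Since $\|f_N(\bR)\|\le\sqrt5$, the operators $D_{s,t}(\bR)$ and $D_{s,t}(\bR)^{-1}=D_{t,s}(\bR)$ are bounded uniformly in $N$. In contrast, $\|D_{s,t}(\bV^\circ)\|\ge|s-t|\sqrt{N+1}$. By \eqref{radial},
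$$
\delta_\cP(\bY(s),\bY(t))<\infty=\delta_H(\bY(s),\bY(t)).
$$
Now choose $s_N>0$ with $s_N/\sqrt{1-s_N^2}=N^{-1/4}$. At the pair $\bX_N(\pm s_N)$, formula \eqref{exact} gives
$$
\sinh\delta_\cP\le\sqrt5\,N^{-1/4},\qquad\sinh\delta_H\ge N^{1/4}.
$$
Multiplying these points by numbers $r_N<1$ close enough to $1$ and adding zero summands, we obtain the required sequences in $\Bn(\cH)$.

In (ii), the implication (c)$\implies$(b) follows from Proposition \ref{one} and Theorem \ref{upper}. The implication (b)$\implies$(a) follows from \eqref{radial}, and (a)$\implies$(c) from (iii).

The upper bounds in (iv) are those of Theorem \ref{upper}. The lower bounds are trivial for $d<4$. For $d\ge4$, choose $N=2^\nu$ with $N^2\le d<4N^2$, and regard $\bX_N(s)$ as a tuple on $\cH$ by adding zeros. By \eqref{exact}, at the pair $\bX_N(\pm s)$ we have $\sinh\delta_H=\kappa\sinh\delta_\cP$, where
$$
\kappa:=\frac{\sqrt{N+1}}{\|f_N(\bR)\|}\ge\sqrt{N/5}\ge\frac{d^{1/4}}{\sqrt{10}}.
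$$
As $s\to0$, both distances tend to $0$ and $\delta_H/\delta_\cP\to\kappa$. As $s\to1$, both tend to infinity and $e^{\delta_H-\delta_\cP}\to\kappa$. By \eqref{radial}, these values are also approached within $\Bn(\cH)$.
\end{proof}

\begin{corollary}\label{herglotz}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] every positive free $k$-pluriharmonic function on $\Bn$, with coefficients in any $B(\cE)$, has the form $F(\bX)=(\mu\otimes id)[\cP(\bR,\bX)]$ for a completely positive map $\mu:C^*(\bR)\to B(\cE)$;
\item[(ii)] $\ell\le1$.
\end{enumerate}
If $\ell\ge2$, there is a positive free $k$-pluriharmonic function with scalar coefficients which is not of this form for any bounded linear functional $\mu$.
\end{corollary}

\begin{proof}
If $\ell\le1$, take $\mu:=W^*\mu_\bV(\cdot)W$ in the notation of Propositions \ref{structure} and \ref{one}. If $\ell\ge2$, consider the function
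$$
F(\bX):=\sum_{(\alpha,\beta)\in\Omega}\langle\bV^\circ_{\tilde\beta}\xi_0,\bV^\circ_{\tilde\alpha}\xi_0\rangle\,\bX_\alpha\bX_\beta^*,
$$
which is positive by Proposition \ref{structure}. Suppose that a bounded functional $\mu$ represents $F$. The coefficients of $F$ are determined by the matrix entries of $F(r\bS)$, so
$$
\mu(\bR_\alpha^*\bR_\beta)=\langle\bV^\circ_\beta\xi_0,\bV^\circ_\alpha\xi_0\rangle,\qquad(\alpha,\beta)\in\Omega.
$$
By \eqref{square} and Lemma \ref{words},
$$
N+1=\|f_N(\bV^\circ)\xi_0\|^2=\mu\big(f_N(\bR)^*f_N(\bR)\big)\le5\|\mu\|
$$
for every $N=2^\nu$, which is impossible.
\end{proof}

\end{document}
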